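\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}

\begin{document}

\title[Density of globally regular data]
{On the density of globally regular initial data for the
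three-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of initial data for which the Navier--Stokes equations on
$\R^3$, with a given smooth force of finite duration, have a global smooth
solution. We prove that, however large the force is, this set is dense in the
critical Besov norms $\dot B^{-1}_{\infty,q}$, $q>2$. In $BMO^{-1}$, it comes
within a universal multiple of the viscosity of every datum. In both cases it
is enough to alter the datum on a set of arbitrarily small measure.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the incompressible Navier--Stokes equations:
\begin{equation}\label{NS}
\begin{cases}
\dt u-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0,\\
u|_{t=0}=u_0,
\end{cases}
\quad (t,x)\in[0,\infty)\times\R^3,
\end{equation}
where $\nu>0$. The datum is taken from the space $H^\infty_\sigma$ of real
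divergence-free fields belonging to $H^k(\R^3)$ for every $k$. We call a force
\emph{admissible} if $f\in C^\infty([0,\infty);H^k)$ for every $k$ and $f(t)=0$
for all large $t$. Given such a force, we set
\[
\G_f=\big\{u_0\in H^\infty_\sigma:\ \eqref{NS}\text{ has a solution }
u\in C([0,\infty);H^\infty_\sigma)\big\}.
\]
We refer to \cite{Leray,RRS} for the classical theory.

The question addressed in this paper is whether $\G_f$ is dense. The natural
norms for it are the critical ones, namely those invariant under the scaling
$u_0(x)\mapsto\ld u_0(\ld x)$ of the equations. Examples are
\[
\dot H^{\frac12}\subset L^3\subset BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}
\qquad\text{and}\qquad
\dot B^{-1}_{\infty,1}\subset\dot B^{-1}_{\infty,2}\subset BMO^{-1},
\]
where
\begin{equation}\label{Besov}
\|\phi\|_{\dot B^{-1}_{\infty,q}}
=\big\|\,t^{\frac12}\|e^{t\Delta}\phi\|_{L^\infty}\big\|_{L^q((0,\infty),\frac{dt}t)}.
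\end{equation}

When $f=0$, the set $\G_0$ contains the data that are small in
$\dot H^{1/2}$, $L^3$ or $BMO^{-1}$ \cite{FK,Kato,KT}, and it is open in these
norms \cite{GIP,ADT}. It also contains large data with special structure, such
as the slowly varying data in \cite{CG,CGP}. These results do not locate a
globally regular datum near an arbitrary large one. When $f$ is large, less is
known. Smooth forces can produce a breakdown in finite time; see Cao--Chi--Nie
\cite{CCN} and the references there. The generic solvability theorems of
Fursikov \cite{Fursikov} and Sohr--von Wahl \cite{SvW} obtain a regular solution
by keeping the datum and changing the \emph{force}, in a supercritical norm.

We keep the equation and change only the datum. To our knowledge, density of
$\G_f$ was not known in any critical norm, even for $f=0$. For a general
admissible force, it was not known whether $\G_f$ has any element. The following
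theorem answers both questions.

\begin{theorem}\label{THM}
There is an absolute constant $C_*$ with the following property. Let $\nu>0$,
let $f$ be an admissible force, and let $u_0\in H^\infty_\sigma$. Then, for any
$\eps>0$ and $n\in\N$, there is a divergence-free field
$\phi\in C_c^\infty(\R^3)$ such that $u_0+\phi\in\G_f$,
\begin{equation}\label{thm1}
|\supp\phi|<\eps,
\qquad\text{and}\qquad
\|\phi\|_{\dot B^{-1}_{\infty,q}}\le C_*\,\nu\,n^{\frac1q-\frac12}
\quad\text{for all }1\le q\le\infty.
\end{equation}
\end{theorem}

The bound \eqref{thm1} involves neither $u_0$ nor $f$. Letting $n\to\infty$, or
taking $n=1$, gives the following.

\begin{corollary}\label{COR}
Let $f$ be any admissible force.
\begin{itemize}
\item[(i)] The equations \eqref{NS} have global smooth solutions of finite
energy.
\item[(ii)] For $2<q\le\infty$, the set $\G_f$ is dense in $H^\infty_\sigma$
with respect to the $\dot B^{-1}_{\infty,q}$-norm.
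\item[(iii)] Every $u_0\in H^\infty_\sigma$ is at distance at most $C\nu$ from
$\G_f$ in $\dot B^{-1}_{\infty,1}$, and hence in $BMO^{-1}$, where $C$ is an
absolute constant.
\end{itemize}
\end{corollary}

Thus no admissible force makes all solutions blow up. Moreover, even in the
well-posedness class $BMO^{-1}$, the data that blow up cannot fill a ball of
radius larger than a fixed multiple of $\nu$.

The proof has two parts. In the first, we construct one global solution for the
given force. A fast uniform current sweeps the fluid past the force, so that the
response to $f$ is small. To have finite energy, the current must be cut off at
some scale $L$. The standard stability estimate for such a flow then loses a
factor $e^{CL}$, which the smallness of the response cannot absorb. We close
this gap from both sides. By adjusting the initial datum, we make the response
as small as $e^{-cL}$ before the current has had time to deform. By adding a
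weak transverse shear, we make the current dissipate so quickly that the loss
is only $e^{\delta L}$, with $\delta>0$ as small as we please.

The tools in this part have classical origins. The use of a large reference flow
is in the spirit of Coron's return method \cite{Coron}. The datum is adjusted
by a Carleman estimate of Lions--Malgrange type \cite{LM}, combined with duality
and a fixed point argument as in Fursikov--Imanuvilov \cite{FI}. Dissipation
enhanced by shear goes back to Kelvin \cite{Kelvin}, and slow cutoffs of
lower-dimensional flows were used by Chemin--Gallagher \cite{CG}.

In the second part, we add to $u_0$ rapidly oscillating waves that decay almost
at once and leave behind a prescribed low-frequency field. This moves the
solution close to the one built in the first part. Such high-to-low transfer
from many lacunary frequencies was used by Bourgain--Pavlovi\'c \cite{BP} and
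Yoneda \cite{Yoneda} to prove ill-posedness. Prescribing the output through
modulated shear waves and a decomposition of Nash type \cite{Nash} is due to
Coiculescu--Palasek \cite{CP}; see \cite{CDP,CLY} for further non-uniqueness
results of this kind. The closest earlier work is that of Palasek
\cite{Palasek}, who constructed global solutions on $\T^3$ that start from a
fixed ball of $B^{-1}_{\infty,1}$ and approach an arbitrarily large shear flow.
We use his observation that each transfer squares the critical size, and this is
why $C_*$ is absolute. As in Oh's proof of norm inflation at general data for
the cubic Schr\"odinger equation \cite{Oh}, we estimate the interaction between
the waves and the arbitrary base point in the Wiener algebra.

\begin{remark}
The field $\phi$ is in general very large in $L^2$ and in $L^3$. We do not prove
that $\G_f$ is dense in $L^2$, $L^3$ or $BMO^{-1}$, and Theorem \ref{THM} does
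not decide whether $\G_0=H^\infty_\sigma$. The restriction $q>2$ in Corollary
\ref{COR}\,(ii) is the limit of our mechanism: by \cite{KT}, data that are small
in $\dot B^{-1}_{\infty,2}$ cannot generate a large low-frequency field.
\end{remark}

\begin{remark}
The finite duration of $f$ is used in the proof, and we make no global claim for
forces that merely decay in time. For an arbitrary force in
$C^\infty([0,\infty);H^\infty)$ and any $T_0<\infty$, one may cut off the force
after time $T_0$. Theorem \ref{THM} then gives $\phi$ satisfying \eqref{thm1}
such that the solution is smooth on $[0,T_0]$.
\end{remark}

The substitution $u(t,x)=\nu\widetilde u(\nu t,x)$ reduces the theorem to the
case $\nu=1$, which we assume from now on. We also fix $f$, and a time $T\ge1$
such that $f(t)=0$ for $t\ge T$.

\section{Preliminary analysis}

This section contains the stability theory in the Wiener algebra and a
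solvability result for the linearized equations in spaces with a growing time
weight.

\subsection{Local theory and stability}

Let $\PP$ denote the Leray projection. We use two standard facts
\cite{Leray,Kato,RRS}.
\begin{itemize}
\item[(A)] For $u_0\in H^\infty_\sigma$, there is a unique maximal solution
$u\in C([0,T_{\max});H^\infty_\sigma)$ of \eqref{NS}. If $T_{\max}<\infty$, then
both $\|u(t)\|_{L^\infty}$ and $\|u(t)\|_{H^1}$ are unbounded on
$[0,T_{\max})$. Uniqueness holds in the class $C_tH^1\cap L^2_tH^2$.
\item[(B)] There is $c_0>0$ such that $T_{\max}=\infty$ whenever the force
vanishes and $\|u_0\|_{L^3}\le c_0$.
\end{itemize}

We write $u(x)=\int\widehat u(\xi)e^{ix\cdot\xi}d\xi$ and set
\[
\|u\|_{\F L^1}=\|\widehat u\|_{L^1},\qquad
\|u\|_X=\|u\|_{\F L^1}+\|u\|_{L^2},\qquad
\|u\|_Y=\|u\|_{\F L^1}+\|\nabla u\|_{\F L^1}.
\]
Both $X$ and $Y$ are algebras, and $\PP$ and $e^{t\Delta}$ are contractions on
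them. We have $H^2\subset X\subset L^3\cap L^\infty$ and
$Y\subset W^{1,\infty}$. In either space,
\begin{equation}\label{heat}
\|e^{t\Delta}\PP\dv F\|\lesssim t^{-\frac12}\|F\|.
\end{equation}
The next lemma is a Gronwall inequality whose constant does not depend on the
frequency parameter $\ld$.

\begin{lemma}\label{LEM:Gron}
For every $M\ge1$ there is $K=K(M)$ with the following property. Let
$\ld,\alpha,t_0>0$ satisfy $K\alpha t_0^{1/2}\le1$. Let $y\ge0$ be continuous on
an interval $I\subset[0,t_0]$ containing $0$, and suppose that
\[
y(t)\le\alpha+M\int_0^t(t-s)^{-\frac12}
\big(\ld e^{-\ld^2s}y(s)+y(s)^2\big)\,ds,\qquad t\in I.
\]
Then $y\le K\alpha$ on $I$.
\end{lemma}

\begin{proof}
Replacing $y(t)$ by $\ld^{-1}y(\ld^{-2}t)$ leaves $\alpha t_0^{1/2}$ unchanged,
so we may take $\ld=1$. Let $K_1=(4e^{100M^3})^{1/3}$ and $K=18MK_1^2$. As long
as $y\le3K_1\alpha$, the quadratic term contributes at most
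$18MK_1^2\alpha^2t_0^{1/2}\le\alpha$. Since
$\int_0^t(t-s)^{-3/4}e^{-s}ds\le5$, H\"older's inequality then gives
\[
y(t)^3\le4(2\alpha)^3+100M^3\int_0^te^{-s}y(s)^3\,ds.
\]
Gronwall's inequality yields $y\le2K_1\alpha$, and a continuity argument
completes the proof.
\end{proof}

In our applications, $y$ dominates the $L^\infty$-distance from a solution to a
bounded reference field. By (A), the lemma then also shows that the solution
exists on all of $[0,t_0]$. We use this without further comment.

The following is a version of the openness of $\G_f$; compare \cite{GIP}.

\begin{lemma}\label{LEM:stab}
Let $v$ be a global solution of \eqref{NS}. There is $\delta_v>0$ such that any
solution $u$ with the same force which satisfies
$\|u(\tau)-v(\tau)\|_X\le\delta_v$ for some $\tau\in[0,1]$ is global.
\end{lemma}

\begin{proof}
By the energy identity,
$\|v\|_{L^3}^4\lesssim\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2$ is integrable on
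$[T,\infty)$. Choose $T_1>T$ with $\|v(T_1)\|_{L^3}\le c_0/2$. By Duhamel's
formula and \eqref{heat}, the function $y(t)=\|(u-v)(\tau+t)\|_X$ satisfies the
inequality in Lemma \ref{LEM:Gron} for $t\le T_1-\tau$, with $\ld=1$,
$\alpha=\delta_v$, and $M$ depending only on $T_1$ and
$\sup_{[0,T_1]}\|v\|_X$. If $\delta_v$ is small, then $u$ exists up to time
$T_1$ and $\|u(T_1)\|_{L^3}\le c_0$. Now apply (B).
\end{proof}

\subsection{A weighted linear estimate}

Given $t_1\ge1$, define
\[
\Phi(t)=\log(2+t)+t-\frac{t^2}{2t_1},\qquad -1\le t\le t_1.
\]
Then we have
\begin{equation}\label{Phi1}
0<\Phi'\le3,\qquad -\Phi''=\frac1{(2+t)^2}+\frac1{t_1},
\end{equation}
and
\begin{equation}\label{Phi2}
(2+t)e^{t/2}\le e^{\Phi(t)}\le(2+t)e^{t}\qquad\text{for }0\le t\le t_1.
\end{equation}
We equip $\W=C([0,t_1];H^1_\sigma)\cap L^2(0,t_1;H^2)$ and
$\NN=L^2(0,t_1;L^2)$ with the norms
\[
\|w\|_\W=\|e^\Phi w\|_{L^\infty_tH^1}+\|e^\Phi w\|_{L^2_tH^2},
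\qquad
\|h\|_\NN=\|(2+t)e^\Phi h\|_{L^2_tL^2}.
\]
By \eqref{Phi2} and the embedding $H^2\subset L^\infty$, we have
\begin{equation}\label{bil}
\|w\cdot\nabla w'\|_\NN\le C\|w\|_\W\|w'\|_\W
\end{equation}
with an absolute constant.

In the next lemma no initial condition is imposed. This freedom is what allows
the solution to decay exponentially on the whole space.

\begin{lemma}\label{LEM:Carl}
Let $V\in C([0,t_1];H^\infty_\sigma)$ satisfy
$\|\nabla V(t)\|_{L^\infty}\le\frac1{10t_1}$ on $[0,t_1]$. Then there is a
linear map $\RR:\NN\to\W$, with norm bounded by an absolute constant, such that
$w=\RR h$ solves
\begin{equation}\label{lin}
\dt w-\Delta w+\PP(V\cdot\nabla w+w\cdot\nabla V)=\PP h
\end{equation}
and $w(0)\in H^\infty_\sigma$.
\end{lemma}

It will matter that the bound does not depend on $\|V\|_{L^\infty}$.

\begin{proof}
Put $S=\frac1{10t_1}$. For $-1<t<0$, set $V(t)=V(0)$ and $h(t)=0$. In this
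proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscripts refer to
$L^2((-1,t_1)\times\R^3)$. For $z=e^\Phi w$, equation \eqref{lin} reads
$(D+P+Q)z=e^\Phi\PP h$, where
\[
Dz=\dt z+\PP(V\cdot\nabla z),\qquad
Pz=-\Delta z-\Phi'z,\qquad
Qz=\PP(z\cdot\nabla V).
\]
On divergence-free fields, $D$ is antisymmetric, $P$ is symmetric, and $Q$ has
norm at most $S$. The formal adjoint is therefore $\mathcal L=-D+P+Q^*$.

Let $\varphi\in C_c^\infty((-1,t_1);H^2_\sigma)$. Integration by parts gives
\[
2\langle\dt\varphi,P\varphi\rangle=\langle\Phi''\varphi,\varphi\rangle
\qquad\text{and}\qquad
|\langle V\cdot\nabla\varphi,P\varphi\rangle|\le S\|\nabla\varphi\|^2.
\]
Also, by \eqref{Phi1},
\[
2S\|\nabla\varphi\|^2
=2S\langle P\varphi,\varphi\rangle+2S\langle\Phi'\varphi,\varphi\rangle
\le\|P\varphi\|^2+(S^2+6S)\|\varphi\|^2.
\]
Since $\|(P-D)\varphi\|^2\ge\|P\varphi\|^2-2\langle D\varphi,P\varphi\rangle$
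and $3S^2+6S\le1/t_1$, we obtain
\begin{equation}\label{Carl}
\begin{aligned}
2\|\mathcal L\varphi\|^2
&\ge\|(P-D)\varphi\|^2-2S^2\|\varphi\|^2\\
&\ge\big\langle(-\Phi''-3S^2-6S)\varphi,\varphi\big\rangle
\ge\|(2+t)^{-1}\varphi\|^2.
\end{aligned}
\end{equation}
Hence $\mathcal L\varphi\mapsto\langle e^\Phi h,\varphi\rangle$ is a
well-defined functional on the range of $\mathcal L$, of norm at most
$\sqrt2\|h\|_\NN$. Let $z$ be its Riesz representative in the closure of this
range. Then $z$ is divergence free, depends linearly on $h$, and satisfies
\begin{equation}\label{zL2}
\|z\|\le\sqrt2\,\|h\|_\NN.
\end{equation}
The field $w=e^{-\Phi}z$ solves \eqref{lin} on $(-1,t_1)$ in the sense of
distributions. We let $\RR h$ be its restriction to $[0,t_1]$.

Since $(\dt-\Delta)w\in L^2_tH^{-1}$, parabolic regularity gives
$w\in L^2_tH^1$ away from $t=-1$. A second application gives
$w\in C_tH^1\cap L^2_tH^2$ there. On $(-1,0]$ the source vanishes and the
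coefficients are smooth, so further iteration gives $w(0)\in H^\infty_\sigma$.

For the quantitative bound, pair the equation for $z$ with $(1-\Delta)z$ in
$L^2(\R^3)$. The transport term is bounded by $S\|\nabla z\|_{L^2}^2$. Using
\eqref{Phi1}, $S\le1$, and $\|z\|_{H^1}^2\le\|z\|_{L^2}\|z\|_{H^2}$, we get
\[
\frac d{dt}\|z\|_{H^1}^2+\|z\|_{H^2}^2
\le C\big(\|z\|_{L^2}^2+\|e^\Phi h\|_{L^2}^2\big)
\]
with $C$ absolute. Multiply by $\chi(t)^2$, where $\chi$ is a fixed cutoff that
vanishes near $-1$ and equals $1$ on $[0,\infty)$. The extra term satisfies
\[
2|\chi\chi'|\,\|z\|_{H^1}^2\le\tfrac12\chi^2\|z\|_{H^2}^2+C\|z\|_{L^2}^2.
\]
Integrating in time and using \eqref{zL2}, we conclude that
$\|w\|_\W\le C\|h\|_\NN$.
\end{proof}

\section{Proof of Theorem \ref{THM}}

We split the theorem into two independent statements.

\begin{proposition}\label{PROP:1}
The set $\G_f$ is not empty.
\end{proposition}

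\begin{proposition}\label{PROP:2}
Suppose that $\G_f$ is not empty. Let $u_0\in H^\infty_\sigma$, $\eps>0$, and
$n\in\N$. Then there are a divergence-free $\phi\in C_c^\infty(\R^3)$ and
positive numbers $\ld_1,\dots,\ld_{9n}$ with $\ld_{j+1}\ge2\ld_j$ such that
$u_0+\phi\in\G_f$, $|\supp\phi|<\eps$, and
\begin{equation}\label{env}
t^{\frac12}\|e^{t\Delta}\phi\|_{L^\infty}
\le Cn^{-\frac12}\sum_{j=1}^{9n}\omega(\ld_jt^{\frac12})
\qquad\text{for all }t>0.
\end{equation}
Here $\omega(s)=\min(s,s^{-1})$, and $C$ is an absolute constant.
\end{proposition}

Theorem \ref{THM} follows at once from these. Indeed, by lacunarity the sum in
\eqref{env} is at most $4$, and its integral with respect to $dt/t$ equals
$36n$. Its $L^q(dt/t)$-norm is therefore at most $36n^{1/q}$, and
\eqref{Besov} gives \eqref{thm1}.

We prove Proposition \ref{PROP:1} in Subsections \ref{SS:1} and \ref{SS:2}, and
Proposition \ref{PROP:2} in Subsections \ref{SS:3} and \ref{SS:4}.

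\subsection{A fast current with enhanced dissipation}\label{SS:1}

We begin with a one-dimensional problem, which describes one Fourier mode of a
scalar carried by a decaying shear flow. We write
$\|g\|_{W^{1,\infty}}=\|g\|_{L^\infty}+\|\partial_xg\|_{L^\infty}$.

\begin{lemma}\label{LEM:mix}
For every $\delta>0$ there are a real function $B(\tau,x)$ and a complex function
$g(\tau,x)$ on $[0,\infty)\times\R$ such that, with $b=\partial_xB$,
\begin{equation}\label{mix1}
\partial_\tau B=\partial_x^2B,\qquad
\partial_\tau g+ibg=\partial_x^2g-g,\qquad g(0,x)=e^{-x^2},
\end{equation}
and
\begin{equation}\label{mix2}
|g|\le1,\qquad\int_0^\infty\|g(\tau)\|_{W^{1,\infty}}\,d\tau\le\delta.
\end{equation}
Moreover, there is $\gamma>0$ such that
$\|B(\tau)\|_{H^k}+\|g(\tau)\|_{H^k}\le C_ke^{-\gamma\tau}$ for every $k$.
\end{lemma}

\begin{proof}
First take $b=Ax$ with $A\ge1$. The corresponding solution $g_*$ is given by
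\[
\widehat{g_*}(\tau,\xi-A\tau)
=\widehat{g_*}(0,\xi)\exp\Big(-\tau-\int_0^\tau(\xi-As)^2ds\Big).
\]
It is bounded in the Schwartz class on bounded time intervals. The integral in
the exponent is at least $A^2\tau^3/12$, so
\[
\int_0^\infty\|g_*\|_{W^{1,\infty}}\,d\tau
\lesssim\int_0^\infty(1+A\tau)e^{-A^2\tau^3/12}\,d\tau\lesssim A^{-\frac13}.
\]
Fix $A$ so that the left-hand side is at most $\delta/2$.

Next, take a real $\varrho\in C_c^\infty((1,2))$ with
$\int\xi\varrho(\xi)\,d\xi=1$. For $\ell\ge2$, set
\[
b_\ell(\tau,x)=A\ell\int\varrho(\xi)\,e^{-\xi^2\tau/\ell^2}\sin(\xi x/\ell)\,d\xi.
\]
The function $b_\ell$ and its Schwartz primitive $B_\ell$ solve the heat equation
and are $O(e^{-\tau/\ell^2})$ in every $H^k$. Uniformly in $\ell$, we have
$|\partial_xb_\ell|\lesssim A$ and $|b_\ell|\lesssim A|x|$. As $\ell\to\infty$,
we have $b_\ell\to Ax$ and $\partial_xb_\ell\to A$ locally uniformly.

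Since $b_\ell$ is real, any $H^\infty$ solution of
$\partial_\tau h+ib_\ell h=\partial_x^2h-h+F$ satisfies
$(\partial_\tau-\partial_x^2+1)|h|\le|F|$. Hence
\begin{equation}\label{max}
\|h(\tau)\|_{L^p}\le e^{-\tau}\|h(0)\|_{L^p}
+\int_0^\tau e^{-(\tau-s)}\|F(s)\|_{L^p}\,ds,\qquad p=2,\infty.
\end{equation}
Let $g_\ell$ solve \eqref{mix1} with $b=b_\ell$. Applying \eqref{max} to $g_\ell$
and successively to its derivatives gives
\[
|g_\ell|\le e^{-\tau},\qquad
|\partial_xg_\ell|\le C(1+A\tau)e^{-\tau},\qquad
\|g_\ell\|_{H^k}\le C_{k,\ell,A}(1+\tau)^ke^{-\tau},
\]
where $C$ does not depend on $\ell$.

The difference $g_\ell-g_*$ has zero initial value and source
$F=-i(b_\ell-Ax)g_*$. This source tends to $0$ in $W^{1,\infty}$, uniformly on
bounded time intervals. By \eqref{max}, applied to the difference and then to its
derivative, $g_\ell(\tau)\to g_*(\tau)$ in $W^{1,\infty}$ for each $\tau$.
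Dominated convergence now gives \eqref{mix2} for large $\ell$, and we may take
$\gamma=\ell^{-2}$.
\end{proof}

From this we build exact finite-energy solutions. The essential point is that
$\delta$ in (iii) below can be taken small without affecting the bound in (ii).

\begin{lemma}\label{LEM:cur}
Let $U\ge1$ and $\delta>0$. For every sufficiently large $L$, there are a time
$T_L\ge L^2$ and a solution $V_L\in C([0,T_L];H^\infty_\sigma)$ of the unforced
equations, with $|V_L|\le2U$ and $|\nabla V_L|\le1$, such that the following
hold.
\begin{itemize}
\item[(i)] As $L\to\infty$, $V_L\to Ue_3$ uniformly on compact subsets of
$[0,\infty)\times\R^3$.
\item[(ii)] $\|\nabla V_L(t)\|_{L^\infty}\le3U/L$ for $0\le t\le L$.
\item[(iii)] $\int_0^{T_L}\|\nabla V_L(t)\|_{L^\infty}\,dt\le\delta L$.
\item[(iv)] $\|V_L(T_L)\|_{L^3}\le c_0/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $B$, $b$, and $g$ from Lemma \ref{LEM:mix}, with $\delta/(2U)$ in place of
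$\delta$. They do not depend on $L$. We regard them as functions of
$(\tau,x_1)$ and set $\Theta=\operatorname{Re}(ge^{ix_2})$. Then
\begin{equation}\label{Theta}
\partial_\tau\Theta+b\,\partial_2\Theta=\Delta\Theta,
\qquad\partial_2^2\Theta=-\Theta.
\end{equation}
Thus $be_2+UL\Theta e_3$ is an exact solution of infinite energy. We localize it
and then rescale.

Fix $L$ for the moment. Let $\chi\in C_c^\infty(\R^2)$ take values in $[0,1]$,
equal $1$ on the unit disc, and vanish outside the disc of radius $2$. For
$R\ge1$ and $x'=(x_2,x_3)$, put $\chi_1=\chi(x'/R)$ and $\chi_2=\chi(x'/2R)$, so
that $\chi_1\chi_2=\chi_1$. Define
\[
Z=\curl\big(UL\chi_1\,\partial_2\Theta\,e_1-\chi_2B\,e_3\big),
\qquad
E=(\partial_\tau-\Delta)Z+Z\cdot\nabla Z.
\]
Both $Z$ and $E$ are finite sums of terms
\begin{equation}\label{terms}
R^{-j}\rho(x'/R)\,e^{imx_2}\,h(\tau,x_1),
\end{equation}
where $j$ is the number of derivatives falling on the cutoffs. Here
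$\rho\in C_c^\infty(\R^2)$, $|m|\le2$, and
$\|h(\tau)\|_{H^k(\R)}\le C_ke^{-\gamma\tau}$, all independently of $R$. The
terms of $Z$ with $j=0$ add up to
\[
Z_0=\chi_2b\,e_2+UL\chi_1\Theta\,e_3.
\]
The terms of $E$ with $j=0$ cancel, by \eqref{mix1}, \eqref{Theta}, and
$\chi_1\chi_2=\chi_1$. The term \eqref{terms} is $O(R^{-j}e^{-\gamma\tau})$ in
$Y$ and $O(R^{1-j}e^{-\gamma\tau})$ in $L^2$. Therefore
\begin{equation}\label{ZE}
\|Z\|_Y+R\|Z-Z_0\|_Y+R\|E\|_Y+\|E\|_{L^2}+R^{-1}\|Z\|_{L^2}
\le C_Le^{-\gamma\tau},
\end{equation}
where $C_L$ denotes constants that may depend on $L$ but not on $R$.

Let $v$ be the unforced solution with $v(0)=Z(0)$, and let $r=v-Z$. By
\eqref{heat} and \eqref{ZE}, Lemma \ref{LEM:Gron} applies to $y=\|r\|_Y$ with
$\ld^2=\gamma$, $M=C_L$, $\alpha=C_L/R$, and $t_0=R^{1/2}$, once $R$ is large.
Thus $v$ exists on $[0,R^{1/2}]$ and $\|r\|_Y\le C_L/R$ there. The energy
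estimate
\[
\frac d{d\tau}\|r\|_{L^2}\le\|\nabla Z\|_{L^\infty}\|r\|_{L^2}+\|E\|_{L^2}
\]
gives $\|r\|_{L^2}\le C_L$. Interpolating between $L^2$ and $L^\infty$, we find
\[
\|v(R^{\frac12})\|_{L^3}
\le C_L\big(R^{\frac23}e^{-\gamma R^{1/2}}+R^{-\frac13}\big).
\]
We now fix $R=R(L)$ so large that this is at most $c_0/2$ and that, on
$[0,R^{1/2}]$,
\begin{equation}\label{vbd}
|v-Z_0|\le1,\qquad
\|\nabla v\|_{L^\infty}
\le\|\partial_1b\|_{L^\infty}+UL\|g\|_{W^{1,\infty}}+R^{-\frac12}.
\end{equation}

Set $V_L(t,x)=L^{-1}v(t/L^2,x/L)$ and $T_L=L^2R^{1/2}$. Property (iv) holds
because the $L^3$-norm is scale invariant. The first bound in \eqref{vbd},
together with $|\Theta|\le1$ and $\Theta(0,0)=1$, gives (i) and $|V_L|\le2U$ for
large $L$. The second bound gives
\[
\|\nabla V_L(t)\|_{L^\infty}\le\frac UL\|g(t/L^2)\|_{W^{1,\infty}}+\frac C{L^2},
\]
with $C$ independent of $L$. For large $L$, this implies $|\nabla V_L|\le1$. It
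also implies (ii), since $\|g(0)\|_{W^{1,\infty}}<2$. Finally, by \eqref{vbd} and
\eqref{mix2},
\[
\int_0^{T_L}\|\nabla V_L\|_{L^\infty}\,dt
=\int_0^{R^{1/2}}\|\nabla v\|_{L^\infty}\,d\tau
\le\int_0^\infty\|\partial_1b\|_{L^\infty}\,d\tau+\frac{\delta L}2+1.
\]
This gives (iii) for large $L$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:1}}\label{SS:2}

We choose $U$ depending on $f$, then $\delta$ depending on $U$, and finally $L$.

\medskip\noindent
$\bullet$ {\bf Step 1:} \emph{The response to the force in a uniform current.}
Let $w_U$ solve
\[
\dt w_U+U\partial_3w_U-\Delta w_U=\PP f,\qquad w_U(0)=0.
\]
On the Fourier side,
\[
\widehat{w_U}(t,\xi)
=\int_0^te^{-(t-s)(|\xi|^2+iU\xi_3)}\,\widehat{\PP f}(s,\xi)\,ds.
\]
Estimating this directly, and also after one integration by parts in $s$, we get
\[
|\widehat{w_U}(t,\xi)|\le\min\Big(1,\frac3{U|\xi_3|}\Big)
\int_0^T\big(|\widehat f(s,\xi)|+|\partial_s\widehat f(s,\xi)|\big)\,ds.
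\]
By dominated convergence,
\begin{equation}\label{sweep}
\sup_{t\ge0}\|w_U(t)\|_{H^2}\to0\qquad\text{as }U\to\infty.
\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 2:} \emph{A solution exponentially close to the current.}
Set
\[
\delta=\frac1{120U},\qquad t_1=\frac L{30U}=4\delta L,
\]
and let $V=V_L$ be given by Lemma \ref{LEM:cur}. We take $L$ so large that
$t_1\ge T+1$. By property (ii), the hypothesis of Lemma \ref{LEM:Carl} holds on
$[0,t_1]$. Let $\RR$ be the resulting operator.

Fix a smooth function $\beta(t)$ equal to $1$ on $[0,T]$ and to $0$ on
$[T+1,\infty)$. Put
\[
w_0=\beta w_U,\qquad
h_0=\beta'w_U+(V-Ue_3)\cdot\nabla w_0+w_0\cdot\nabla V.
\]
Since $\beta f=f$, the field $w_0$ solves \eqref{lin} with $h=f+h_0$. Therefore
$u=V+w_0+w$ solves the Navier--Stokes equations with force $f$ on $[0,t_1]$,
provided that
\begin{equation}\label{fix}
w=-\RR\big[h_0+(w_0+w)\cdot\nabla(w_0+w)\big].
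\end{equation}
By Lemma \ref{LEM:Carl} and \eqref{bil}, there is an absolute constant
$C_1\ge1$ such that
$\|\RR(w\cdot\nabla w')\|_\W\le C_1\|w\|_\W\|w'\|_\W$. Let $r_0=1/(8C_1)$. The
right-hand side of \eqref{fix} is a contraction of the closed ball of radius
$r_0$ in $\W$ as soon as
\begin{equation}\label{small}
\|w_0\|_\W\le r_0\qquad\text{and}\qquad\|\RR h_0\|_\W\le r_0/2.
\end{equation}

Both $w_0$ and $h_0$ vanish for $t\ge T+1$. On $[0,T+1]$, \eqref{Phi2} bounds the
weights in terms of $T$ alone. By \eqref{sweep}, we can therefore fix $U$,
independently of $L$, so that $\|w_0\|_\W\le r_0$ and
$\|\RR(\beta'w_U)\|_\W\le r_0/4$. With $U$ fixed, the other two terms of $h_0$
tend to $0$ in $\NN$ as $L\to\infty$. For the first, this follows from (i), the
bound $|V|\le2U$, and dominated convergence. For the second, it follows from
(ii). Thus \eqref{small} holds for all large $L$, and \eqref{fix} has a solution
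with $\|w\|_\W\le1$.

We have $u(0)=V(0)+w(0)\in H^\infty_\sigma$. By (A), $u$ is the smooth solution
with this datum, and its lifespan $T_{\max}$ exceeds $t_1$. Since $w_0(t_1)=0$,
\eqref{Phi2} gives
\begin{equation}\label{exp}
\|u(t_1)-V(t_1)\|_{H^1}\le e^{-t_1/2}=e^{-2\delta L}.
\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 3:} \emph{The solution is global.}
For $t\in[t_1,T_L]$ with $t<T_{\max}$, write $w=u-V$. The force vanishes at these
times, so
\[
\dt w-\Delta w+\PP(V\cdot\nabla w+w\cdot\nabla V+w\cdot\nabla w)=0.
\]
The energy estimate, property (iii), and \eqref{exp} give
\begin{equation}\label{kappa}
\|w(t)\|_{L^2}\le e^{\delta L}\|w(t_1)\|_{L^2}\le\kappa:=e^{-\delta L}.
\end{equation}
Now pair the equation with $-\Delta w$. Using $|\nabla V|\le1$ and
$\|\nabla w\|_{L^2}^2\le\|w\|_{L^2}\|\Delta w\|_{L^2}$, we obtain
\begin{equation}\label{H1}
\frac12\frac d{dt}\|\nabla w\|_{L^2}^2
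\le2\kappa\|\Delta w\|_{L^2}-\big(1-C\|w\|_{L^3}\big)\|\Delta w\|_{L^2}^2.
\end{equation}
By \eqref{exp}, $\|\nabla w(t_1)\|_{L^2}<1$. Suppose that there is a first time
at which $\|\nabla w\|_{L^2}=1$. At that time, \eqref{kappa} gives
$\|w\|_{L^3}\lesssim\kappa^{1/2}$ and $\|\Delta w\|_{L^2}\ge\kappa^{-1}$. For
large $L$, the right-hand side of \eqref{H1} is then negative, which is a
contradiction.

Hence $\|\nabla w\|_{L^2}<1$ throughout, and (A) yields $T_{\max}>T_L$. By (iv),
\[
\|u(T_L)\|_{L^3}\le\tfrac12c_0+C\kappa^{\frac12}\le c_0
\]
for large $L$. It follows from (B) that $u(0)\in\G_f$. \qed

\subsection{High-to-low transfer}\label{SS:3}

By a \emph{profile} we mean a real, smooth, $2\pi$-periodic function $\Psi$ with
mean zero such that $(\Psi'')^2$ has mean $2$. An example is $\Psi(y)=2\cos y$.
Given a profile, a real amplitude $a\in C_c^\infty(\R^3)$, and orthogonal unit
vectors $\theta$ and $\eta$, we define the divergence-free field
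\begin{equation}\label{wave}
z_\ld=\ld^{-2}\curl\big(a(x)\Psi(\ld\eta\cdot x)\,\theta\times\eta\big),
\qquad\ld\ge1.
\end{equation}
Since $\eta\times(\theta\times\eta)=\theta$, its leading term is
$\ld^{-1}a\Psi'(\ld\eta\cdot x)\theta$.

The next lemma says that, as far as global regularity is concerned, the wave
$\Delta z_\ld$ can replace the field $-\PP\dv(a^2\theta\otimes\theta)$. No
smallness of $a$ or $u_0$ is needed.

\begin{lemma}\label{LEM:HL}
Let $u_0\in H^\infty_\sigma$ and $G=\dv(a^2\theta\otimes\theta)$. If
$u_0-\PP G\in\G_f$, then $u_0+\Delta z_\ld\in\G_f$ for all sufficiently large
$\ld$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\ld$. We write $\OO(\ld^k)$ for a
finite sum of terms $\ld^jc(x)h(\ld^2t,\ld\eta\cdot x)$ with $j\le k$. Here
$c\in C_c^\infty$ and $h$ do not depend on $\ld$, and $h(s,y)$ is periodic in $y$
with $|\partial_y^mh|\le C_me^{-s}$ for all $m\ge0$. A spatial derivative turns
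$\OO(\ld^k)$ into $\OO(\ld^{k+1})$. Expanding $h$ in a Fourier series, we see
that
\begin{equation}\label{OO}
\|\OO(\ld^k)\|_X\lesssim\ld^ke^{-\ld^2t}.
\end{equation}

Let $\Psi(s,y)=e^{s\partial_y^2}\Psi(y)$ and $\psi=\partial_y^3\Psi$. Define
\[
W=\ld^{-2}\Delta\curl\big(a(x)\Psi(\ld^2t,\ld\eta\cdot x)\,\theta\times\eta\big)
=\ld a\psi\,\theta+\OO(1).
\]
Here and below, functions of $(s,y)$ are evaluated at
$(\ld^2t,\ld\eta\cdot x)$. We have $W(0)=\Delta z_\ld$. Since
$(\dt-\Delta)(a\Psi)=\OO(\ld)$, we also have $(\dt-\Delta)W=\dv\OO(\ld)$. Since
$\theta\cdot\eta=0$,
\[
\dv(W\otimes W)=\ld^2\psi^2G+\dv\OO(\ld).
\]
Write $\psi^2=\mu(s)+\partial_yh(s,y)$, where $\mu(s)$ is the mean of
$\psi(s,\cdot)^2$ and $h$ has mean zero in $y$. The energy identity for the heat
equation satisfied by $\partial_y^2\Psi$, together with the normalization of the
profile, gives $\int_0^\infty\mu(s)\,ds=1$. Moreover,
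\[
\ld^2(\partial_yh)G=\eta\cdot\nabla(\ld hG)-\ld h\,\eta\cdot\nabla G.
\]
Altogether,
\begin{equation}\label{Weq}
(\dt-\Delta)W+\dv(W\otimes W)=\ld^2\mu(\ld^2t)G+E_1+\dv E_2,
\qquad E_1,E_2=\OO(\ld).
\end{equation}

Let $u$ be the solution with datum $u_0+\Delta z_\ld$, and let $r=u-W$. By
\eqref{Weq},
\begin{equation}\label{req}
\begin{aligned}
r(t)={}&e^{t\Delta}u_0-\int_0^t\ld^2\mu(\ld^2s)e^{(t-s)\Delta}\PP G\,ds
+\int_0^te^{(t-s)\Delta}\PP(f-E_1)\,ds\\
&-\int_0^te^{(t-s)\Delta}\PP\dv\big(E_2+W\otimes r+r\otimes W+r\otimes r\big)\,ds.
\end{aligned}
\end{equation}
Note that
\begin{equation}\label{J}
\int_0^t(t-s)^{-\frac12}\ld e^{-\ld^2s}\,ds=J(\ld^2t),
\end{equation}
where $J$ is a fixed bounded function that tends to $0$ at infinity. By
\eqref{heat}, \eqref{OO}, and \eqref{J}, the function $\|r(t)\|_X$ satisfies the
inequality in Lemma \ref{LEM:Gron}, with $\alpha$ and $M$ independent of $\ld$.
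Hence there is $\tau_0\in(0,1]$, independent of $\ld$, such that $u$ exists on
$[0,\tau_0]$ and $\|r\|_X\lesssim1$ there.

Fix $\tau\in(0,\tau_0]$ and let $\ld\to\infty$ in \eqref{req} at $t=\tau$. The
first integral converges in $X$ to $e^{\tau\Delta}\PP G$. The contribution of
$E_1$ is $O(\ld^{-1})$. The contributions of $E_2$, $W\otimes r$, and
$r\otimes W$ are $O(J(\ld^2\tau))$. Those of $f$ and $r\otimes r$ are
$O(\tau^{1/2})$. Also, $\|W(\tau)\|_X\to0$. Consequently,
\[
\limsup_{\ld\to\infty}\|u(\tau)-e^{\tau\Delta}(u_0-\PP G)\|_X\le C\tau^{\frac12},
\]
with $C$ independent of $\tau$.

Let $v$ be the global solution with datum $u_0-\PP G$. By Duhamel's formula,
$\|v(\tau)-e^{\tau\Delta}(u_0-\PP G)\|_X\le C\tau^{1/2}$ as well. Choose $\tau$
with $2C\tau^{1/2}<\delta_v$. Lemma \ref{LEM:stab} then shows that $u$ is global
for all large $\ld$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:2}}\label{SS:4}

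Let
\[
\mathcal Z=\{z\in C_c^\infty(\R^3):\ \dv z=0,\ \ u_0+\Delta z\in\G_f\},
\qquad M(z)=1+2\|\nabla z\|_{L^\infty}.
\]
We first show that $\mathcal Z$ is not empty. We then describe an operation on
$\mathcal Z$ and apply it in three different ways.

\medskip\noindent
$\bullet$ {\bf Step 1:} \emph{$\mathcal Z$ is not empty.}
The divergence-free fields $h\in L^2$ whose Fourier transform has compact support
in $\R^3\setminus\{0\}$ are dense in $H^2_\sigma$. Such a field can be written as
$h=\Delta\curl A$ with $A=-\Delta^{-2}\curl h\in H^5$. Approximating $A$ in
$H^5$, we see that $\{\Delta\curl A:A\in C_c^\infty\}$ is dense in $H^2_\sigma$.

Take $v_0\in\G_f$, and choose $A\in C_c^\infty$ so that $\Delta\curl A$ is close
to $v_0-u_0$ in $H^2\subset X$. Lemma \ref{LEM:stab} with $\tau=0$ shows that
$\curl A\in\mathcal Z$.

\medskip\noindent
$\bullet$ {\bf Step 2:} \emph{The replacement operation.}
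Suppose we are given $z\in\mathcal Z$, an open set $\Omega\supset\supp z$, a
profile $\Psi$, and $m\in\N$. Put $M=M(z)$ and $F=\nabla z+(\nabla z)^T$. Then
$\Delta z=\PP\dv F$ and $|F_{ij}|\le M$.

Let $\theta_1,\dots,\theta_9$ be the unit vectors $e_i$ and
$(e_i\pm e_j)/\sqrt2$, $i<j$. Each $\theta_k$ is orthogonal to some coordinate
vector $\eta_k$. We attach the coefficient $c_k=2M-F_{ii}$ to $e_i$, and the
coefficient $c_k=2M\mp F_{ij}$ to $(e_i\pm e_j)/\sqrt2$. Then
\[
M\le c_k\le3M,\qquad
\sum_{k=1}^9c_k\,\theta_k\otimes\theta_k=6M\,\mathrm{Id}-F.
\]
Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on
$\supp z$. Set $a_k=\chi\sqrt{c_k/m}\in C_c^\infty(\Omega)$, and extend
$(a_k,\theta_k,\eta_k)$ to $1\le k\le9m$ periodically in $k$. Let
$G_k=\dv(a_k^2\theta_k\otimes\theta_k)$. Since $\chi^2F=F$ and $\PP$ annihilates
gradients,
\begin{equation}\label{Nash}
-\sum_{k=1}^{9m}\PP G_k=\PP\dv\big(F-6M\chi^2\,\mathrm{Id}\big)=\Delta z.
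\end{equation}

Let $z_k$ be the field \eqref{wave} built from $\Psi$, $a_k$, $\theta_k$,
$\eta_k$, and a frequency $\ld_k$. We choose the frequencies one at a time so
that
\[
u_0+\sum_{k\le j}\Delta z_k-\sum_{k>j}\PP G_k\in\G_f,\qquad j=0,1,\dots,9m.
\]
For $j=0$, this holds by \eqref{Nash}. If it holds for $j-1$, then by Lemma
\ref{LEM:HL} it holds for $j$ whenever $\ld_j$ is large enough. We end with a new
element
\[
z'=\sum_{k=1}^{9m}z_k\in\mathcal Z,\qquad\supp z'\subset\Omega.
\]

At each stage, $\ld_k$ may be taken as large as we wish. In particular, we may
assume that $\ld_{k+1}\ge2\ld_k$. When $\Psi=2\cos$, we may also assume that
\begin{equation}\label{size}
\|\nabla^iz_k\|_{L^\infty}\le4\,(M/m)^{\frac12}\ld_k^{i-1},\qquad i=0,1,2.
\end{equation}
Indeed, the term in which no derivative falls on $a_k$ is at most
$2(3M/m)^{1/2}\ld_k^{i-1}$, and the other terms are $O(\ld_k^{i-2})$.

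\medskip\noindent
$\bullet$ {\bf Step 3:} \emph{Reducing the support.}
Take any $z\in\mathcal Z$ and an open cube $Q\supset\supp z$ with sides parallel
to the axes. Apply Step 2 with $\Omega=Q$, $m=1$, and a profile supported, modulo
$2\pi$, in an interval of length $2\pi\eps'$. For large $\ld_k$, we have
$|\supp z_k|\le2\eps'|Q|$. If $18\eps'|Q|<\eps$, then $|\supp z'|<\eps$. From now
on, we fix an open set $\Omega\supset\supp z'$ with $|\Omega|<\eps$.

\medskip\noindent
$\bullet$ {\bf Step 4:} \emph{Reducing the size.}
Let $z\in\mathcal Z$ be supported in $\Omega$. Apply Step 2 with $m=1$ and
$\Psi=2\cos$. By \eqref{size}, the new element is supported in $\Omega$ and
satisfies
\[
M(z')\le1+72M(z)^{\frac12}\le73M(z)^{\frac12}.
\]
We repeat this operation, starting from the field found in Step 3. After $N$
repetitions, the quantity $M/73^2$ is at most its initial value raised to the
power $2^{-N}$. After finitely many repetitions, we therefore reach
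$z\in\mathcal Z$ with $\supp z\subset\Omega$ and $M(z)\le2\cdot73^2$.

\medskip\noindent
$\bullet$ {\bf Step 5:} \emph{Spreading over many frequencies.}
Apply Step 2 to this last $z$, with $m=n$ and $\Psi=2\cos$, and set
$\phi=\Delta z'$. Then $\phi$ is divergence free, $u_0+\phi\in\G_f$, and
$|\supp\phi|\le|\Omega|<\eps$. By \eqref{size},
\[
t^{\frac12}\|e^{t\Delta}\Delta z_k\|_{L^\infty}
\lesssim\min\big(t^{\frac12}\|\nabla^2z_k\|_{L^\infty},\,
t^{-\frac12}\|z_k\|_{L^\infty}\big)
\lesssim n^{-\frac12}\omega(\ld_kt^{\frac12}),
\]
with absolute constants. Summing over $k$ gives \eqref{env}. This proves
Proposition \ref{PROP:2}, and with it Theorem \ref{THM}. \qed

\begin{remark}
For $f=0$, Theorem \ref{THM} also holds for mean-zero data on
$\T^3=(\R/2\pi\mathbb Z)^3$. In this case $0\in\G_0$, so Proposition
\ref{PROP:1} is not needed. Lemmas \ref{LEM:stab} and \ref{LEM:HL} and the
argument of this subsection apply with integer frequencies $\ld_k$ and with
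$Q=\T^3$. Our proof of Proposition \ref{PROP:1} uses arbitrarily large spatial
scales, and it does not cover forces on the torus.
\end{remark}

\end{document}
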